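\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\tl}{\vartriangleleft}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\lL}{\mathrm{L}}
\newcommand{\lX}{\mathrm{X}}
\newcommand{\lR}{\mathrm{R}}

\begin{document}
\title[Canonical colourings of the generic partial order]{Characterisation of the canonical colourings of the generic partial order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an Erd\H os--Rado theorem for the generic partial order. Given any colouring of its tuples of bounded length, with no restriction on the number of colours, there is a copy of the generic partial order on which the colour of a tuple records exactly a closed part of its poset-diary, together with a label from a finite set. The resulting finite list of canonical forms is irredundant. The characterisation of big Ramsey degrees by Balko, Chodounsk\'y, Dobrinen, Hubi\v cka, Kone\v cn\'y, Vena and Zucker, on which we build, corresponds to the forms in which all these closed parts are empty.
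\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

We determine how an arbitrary colouring of the finite tuples of the generic partial order $\bP$ behaves on a suitable copy of $\bP$. Here $\bP$ is the countable homogeneous partial order which embeds all countable partial orders, and a \emph{copy} of $\bP$ is a subset of $\bP$ inducing an isomorphic order.

For finitely many colours the answer is known. Hubi\v cka~\cite{Hub} proved that $\bP$ has finite big Ramsey degrees, and another proof was recently given in~\cite{HKS}. Balko et al.~\cite{poset} showed that the only information which a finite colouring can retain on every copy is the \emph{poset-diary} of a tuple. With infinitely many colours a colouring can retain much more: some of the vertices, the place where two vertices branch apart in the tree of types, or the place where their mutual relation is decided. The problem is to list all the possibilities.

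The closest earlier results on colourings with unboundedly many colours are the following.
\begin{enumerate}
\item Erd\H os and Rado~\cite{ER} proved that every colouring of the increasing $n$-tuples of integers is, on an infinite set, equivalent to a projection to a set of coordinates.
\item Pr\"omel, Simpson and Voigt~\cite{PSV} proved a canonical form of the dual Ramsey theorem, and Vlitas~\cite{Vlitas} proved one for strong subtrees.
\item Vuksanovi\'c~\cite{Vuk} described the canonical equivalence relations for the order of the rationals.
\item Ma\v sulovi\'c~\cite{Mas} obtained canonical theorems for several classes of \emph{finite} structures, including partial orders with linear extensions.
\item Dasilva Barbosa~\cite{Bar}, building on~\cite{LSV}, gave general conditions for the existence of a finite list of canonical equivalence relations. Sullivan and Winkel~\cite{SW} studied canonical colourings of vertices in Fra\"iss\'e structures.
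\end{enumerate}

We give the list for $\bP$ explicitly, in every dimension. To state it, we describe the poset-diaries of~\cite{poset} by their level structures instead of by words, and we allow branches to be cut off.

\begin{definition}[Level structures]
A \emph{level structure} is a finite set $F$ of \emph{nodes} with a linear order $<$ and binary relations $\tle$ and $\prec$ such that
\begin{enumerate}[label=(L\arabic*)]
\item $\tle$ is a partial order contained in $\leq$ (its strict part is denoted by $\tl$),
\item $u\prec v$ implies $u\tl v$, and
\item\label{L3} $u'\tle u\prec v\tle v'$ implies $u'\prec v'$.
\end{enumerate}
A pair $u<v$ is \emph{undecided} if $u\tl v$ and $u\not\prec v$. Otherwise it is \emph{decided}.
\end{definition}

A node stands for a set of future vertices. If $u\prec v$, then all vertices of $u$ will lie below all vertices of $v$. If $u$ and $v$ are $\tle$-incomparable, then their vertices will be incomparable.

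\begin{definition}[Events]
An \emph{event} $e$ on a level structure $F$ has one or two \emph{active} nodes and a \emph{result} $F^e$. There are four kinds.
\begin{enumerate}
\item \textbf{Splitting} of $v$. The node $v$ is replaced by consecutive nodes $v^0<v^1$. They form an undecided pair, and each is related to the other nodes as $v$ was.
\item \textbf{Separation} of an undecided pair $v<w$. The pair is removed from $\tle$.
\item \textbf{Ordering} of an undecided pair $v<w$. The pair is added to $\prec$.
\item \textbf{Leaf} at a node $v$ which lies in no undecided pair. The node is removed.
\end{enumerate}
We require that $F^e$ is again a level structure, and we stress this by calling $e$ \emph{admissible}. Separations and orderings are called \emph{decisions}. The \emph{critical pair} of a splitting is $\{v^0,v^1\}\subseteq F^e$, and that of a decision is $\{v,w\}\subseteq F^e$. Every node of $F^e$ has an evident \emph{parent} in $F$.
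\end{definition}

\begin{definition}[Diaries]
A \emph{partial diary} $D$ is a finite or infinite sequence, possibly empty, of non-empty level structures $D_i$ with events $e_i$ on $D_i$, such that $|D_0|=1$ and $D_{i+1}$ is a substructure of $D_i^{e_i}$. We also write $D$ for the disjoint union of the levels $D_i$, which the parent maps turn into a tree. Each node counts as its own ancestor and descendant. The \emph{leaves} of $D$ are the active nodes of its leaf events. We call $D$ a \emph{diary} if $D_{i+1}=D_i^{e_i}$ for all consecutive levels and every node has a leaf among its descendants.
\end{definition}

For leaves $x,y$ of a diary, put $x\prec y$ if this holds for their ancestors on some common level. In~\cite[Section~5]{poset} a diary $S$ is constructed whose leaves form the generic partial order. We fix this $S$ and identify $\bP$ with its set of leaves. The next definition describes the parts of a diary which a colouring is able to record.

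\begin{definition}[Closed sets]
Let $D$ be a partial diary. The event $e_i$ is \emph{visible} from $Y\subseteq D$ if it has a critical pair, and both nodes of this pair lie in $D_{i+1}$ and have descendants in $Y$. A finite set $K\subseteq D$ is \emph{closed} if
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} on each level which it meets, $K$ contains the active nodes and all ancestors of members of $K$, and
\item\label{C2} $K$ meets every level whose event is visible from $K$.
\end{enumerate}
\end{definition}

By a \emph{tuple} we mean a finite non-empty sequence $\bar x$ of distinct vertices of $\bP$. The least closed set $\cl{\bar x}\subseteq S$ containing its entries is a finite diary with an enumeration of its leaves. We call such an object a \emph{labelled diary}. Let $\mathcal D_n$ be a set of representatives of the labelled diaries with between $1$ and $n$ leaves; it is finite. For a tuple $\bar x$ of length at most $n$, let $\Delta(\bar x)\in\mathcal D_n$ be the representative of $\cl{\bar x}$. For $K\subseteq\Delta(\bar x)$, let $\bar x{:}K\subseteq S$ be the image of $K$ under the unique isomorphism $\Delta(\bar x)\to\cl{\bar x}$.

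A \emph{canonical form} consists of a closed set $K_\Delta\subseteq\Delta$ for each $\Delta\in\mathcal D_n$, and an equivalence relation $\approx$ on $\mathcal D_n$ such that $K_\Delta$ and $K_{\Delta'}$ are isomorphic partial diaries whenever $\Delta\approx\Delta'$. It defines an equivalence relation on tuples of length at most $n$, in which $\bar x$ and $\bar y$ are equivalent if and only if
\begin{equation}\label{eq:canon}
\Delta(\bar x)\approx\Delta(\bar y)\qquad\text{and}\qquad \bar x{:}K_{\Delta(\bar x)}=\bar y{:}K_{\Delta(\bar y)}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $n\geq1$.
\begin{enumerate}[label=(\roman*)]
\item\label{main1} For every function $c$ defined on the tuples of $\bP$ of length at most $n$ there are a copy $\bP'$ of $\bP$ and a canonical form such that, for tuples $\bar x,\bar y$ from $\bP'$, we have $c(\bar x)=c(\bar y)$ if and only if \eqref{eq:canon} holds.
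\item\label{main2} Distinct canonical forms define distinct equivalence relations on every copy of $\bP$.
\end{enumerate}
\end{theorem}

In particular, the canonical colourings of the tuples with a given labelled diary $\Delta$ are in bijection with the closed subsets of $\Delta$.

\begin{example}
The diary of one vertex has two closed subsets, so a colouring of vertices is constant or injective on a copy of $\bP$.

A diary with two leaves has four levels. They are a splitting node $r$, a decision on nodes $a,b$, a leaf $x$ accompanied by a node $y'$, and a leaf $y$ whose parent is $y'$. It has eleven closed subsets:
\begin{gather*}
\emptyset,\quad\{r\},\quad\{r,a,b\},\\
\{x\},\quad\{r,x\},\quad\{r,a,b,x\},\qquad \{y\},\quad\{r,y\},\quad\{r,a,b,y\},\\
\{r,a,b,x,y'\},\qquad\{r,a,b,x,y',y\}.
\end{gather*}
Four of these correspond to the projections of Erd\H os and Rado. Among the others, $\{r,a,b\}$ records the level on which the relation between the two vertices is decided. The set $\{r,a,b,x,y'\}$ records the earlier vertex together with the ancestor of the later vertex on its level.
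\end{example}

The proof has two structural ingredients. Partial diaries can be amalgamated (Section~\ref{sec:amalg}), and a closed set can always be moved over a closed set which does not contain it by changing one node or one level (Section~\ref{sec:move}). These are combined by a minimal support argument, in the tradition of~\cite{ER} and of proofs of weak elimination of imaginaries.

\section{Preliminaries}\label{sec:prelim}

\subsection{Events}
The following is read off from the definitions.

\begin{observation}\label{obs:local}
A splitting is always admissible. The separation of an undecided pair $v<w$ is admissible if and only if there is no $u$ with $v\tl u\tl w$. Its ordering is admissible if and only if $u\tl v$ implies $u\prec w$, and $w\tl u$ implies $v\prec u$. Thus, for all four kinds of events, admissibility can be tested on the substructures consisting of the active nodes and one more node.

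The parent map is an embedding on every substructure of $F^e$ which does not contain a critical pair of $e$.
\end{observation}

\subsection{Closed sets and embeddings}
An isomorphism of partial diaries is a sequence of isomorphisms of their levels which respects the events and the inclusions $D_{i+1}\subseteq D_i^{e_i}$. Since levels are linearly ordered, isomorphisms are unique.

A closed set $K\subseteq D$ is itself a partial diary. Its levels are the non-empty sets $K\cap D_i$ with the events $e_i$, which are admissible by Observation~\ref{obs:local}. Suppose that $i<j$ are consecutive levels meeting $K$. By \ref{C2} and Observation~\ref{obs:local}, taking ancestors on level $i+1$ is an embedding of $K\cap D_j$. By \ref{C1}, its image lies in $(K\cap D_i)^{e_i}$, and we identify $K\cap D_j$ with this image. In the same way the first level of $K$ embeds into $D_0$, so it is a single node.

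A subset of a closed set $K\subseteq D$ is closed in $K$ if and only if it is closed in $D$. An \emph{embedding} of a finite partial diary into $D$ is an isomorphism onto a closed subset of $D$. Embeddings can therefore be composed.

Let $Y\subseteq D$ be a finite union of closed sets. Take the levels which meet $Y$ or whose event is visible from $Y$, and let $\cl Y$ consist of all ancestors of members of $Y$ on these levels. An event visible from $\cl Y$ is visible from $Y$, and it follows that $\cl Y$ is the least closed set containing $Y$. A single leaf is a closed set, and a closed set is a diary if and only if it equals $\cl X$ for a set $X$ of leaves. In particular, if $Y$ is a union of closed sets which are diaries, then $\cl Y$ is a diary.

The \emph{type} of a pair of embeddings $\varphi\colon K\to D$ and $\psi\colon L\to D$ is the isomorphism type of $\cl{\varphi[K]\cup\psi[L]}$ together with the two maps. Composing both maps with an embedding of $D$ does not change the type.

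\subsection{Finitely many colours}
We translate the results of~\cite{poset}. The levels of a poset-diary are level structures, and consecutive levels differ by one event \cite[Sections~3 and~4]{poset}. Separation and ordering are called ``new $\perp$'' and ``new $\prec$'' there. Conversely, conditions (A), (B1) and (B2) in the definition of a poset-diary are precisely the conditions of Observation~\ref{obs:local}, and that definition prescribes the letters once the events are given. Finite poset-diaries, whose last level is understood to be a single leaf, thus correspond bijectively to isomorphism types of our finite diaries. The interesting levels of a set $X$ of leaves are the levels meeting $\cl X$, and its embedding type $\tau(X)$ \cite[Section~6]{poset} corresponds to $\cl X$.

\begin{theorem}[Balko et al.~\cite{poset}]\label{thm:finite}\
\begin{enumerate}[label=(\alph*)]
\item\label{persist} Every copy of $\bP$ contains, for every finite diary $\Delta$, a set $X$ with $\cl X\cong\Delta$.
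\item\label{ramsey} For every $m$ and every finite colouring of the subsets of $\bP$ of size at most $m$, there is a copy of $\bP$ on which the colour of $X$ depends only on the isomorphism type of $\cl X$.
\end{enumerate}
\end{theorem}

Part~\ref{persist} is the lower bound of \cite[Section~8]{poset}. The main theorem of~\cite{poset} says that the big Ramsey degree of a finite partial order equals the number of its diaries labelled by that order. Consider the product of the given colouring with the colouring by labelled diaries. On some copy it takes no more values than its second factor, so the first factor is a function of the second there. Doing this successively for all partial orders of size at most $m$ gives~\ref{ramsey}.

\section{Amalgamation of partial diaries}\label{sec:amalg}

\begin{proposition}\label{prop:amalg}
Let $A$ and $B$ be finite partial diaries with a common closed subset $K$ (carrying the same partial diary in both). Then there are a finite partial diary $D$ and embeddings of $A$ and $B$ into $D$ which agree on $K$.
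\end{proposition}

We need two lemmas. A \emph{refinement} is a surjection $\pi\colon G'\to G$ of level structures such that
\[
x\leq y\Rightarrow\pi x\leq\pi y,\qquad x\tle y\Rightarrow\pi x\tle\pi y,\qquad \pi x\prec\pi y\Rightarrow x\prec y.
\]
The first lemma is an abstract form of the construction in \cite[Section~5]{poset}.

\begin{lemma}\label{lem:factor}
Every refinement $\pi\colon G'\to G$ is the composite parent map of a finite sequence of splittings and decisions leading from $G$ to $G'$.
\end{lemma}
\begin{proof}
The fibres of $\pi$ are intervals. By splittings we reach the structure on the ordered set $G'$ in which $x\tle y$ means $x\leq y$ and $\pi x\tle\pi y$, and in which $x\prec y$ means $\pi x\prec\pi y$. Its relation $\tle$ contains that of $G'$, and its relation $\prec$ is contained in that of $G'$. Let the length of a pair be the number of nodes between its members in the order $<$.

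Remove the surplus pairs from $\tle$, shortest first. Such a pair $v<w$ is undecided. If $v\tl u\tl w$ held when its turn came, then both shorter pairs would belong to $\tle$ in $G'$, and so would $(v,w)$. Hence the separation is admissible.

Then add the missing pairs to $\prec$, longest first. Let $(v,w)$ be the current pair. If $u\tl v$, then $u\prec w$ holds in $G'$ by \ref{L3}, and this longer pair is already present. The case $w\tl u$ is symmetric, so the ordering is admissible.
\end{proof}

Along such a sequence the ancestors of two given nodes are first equal, then undecided, and finally decided, where not all stages need occur. They pass to the next stage exactly when they become the critical pair of an event, and a decided pair never changes again.

The second lemma isolates one step of Hubi\v cka's order on words~\cite{Hub}, together with the rule for extending boring levels from \cite[Section~6]{poset}. Let $\Sigma=\{\lL<\lX<\lR\}$. For a level structure $G$, order $G\times\Sigma$ lexicographically and put
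\begin{align*}
(x,s)\tle(y,t)&\iff x\prec y,\ \text{ or }\ x\tle y\text{ and }s\leq t,\\
(x,s)\prec(y,t)&\iff x\prec y,\ \text{ or }\ x\tle y\text{ and }(s,t)=(\lL,\lR).
\end{align*}
This is a level structure. Indeed, in checking transitivity of $\tle$ and \ref{L3}, either one of the steps satisfies $\prec$ in the first coordinate and we use \ref{L3} in $G$, or all steps are monotone in both coordinates. The projection $G\times\Sigma\to G$ is a refinement.

Call $a\colon F\to\Sigma$ \emph{neutral} if $x\tle y$ implies $a(x)\leq a(y)$, and $(a(x),a(y))=(\lL,\lR)$ implies $x\prec y$. In that case $x\mapsto(x,a(x))$ is an embedding $F\to F\times\Sigma$.

\begin{lemma}\label{lem:neutral}
Let $F$ be a level structure.
\begin{enumerate}[label=(\alph*)]
\item\label{n1} A neutral map on a substructure $C\subseteq F$ extends to a neutral map on $F$.
\item\label{n2} For every splitting or decision $e$ on $F$, with parent map $\pi$, there is a neutral map $a_e\colon F^e\to\Sigma$ such that $y\mapsto(\pi y,a_e(y))$ embeds $F^e$ into $F\times\Sigma$. The value $a_e(y)$ depends only on the kind of $e$ and on the relations between $y$ and the critical pair.
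\end{enumerate}
\end{lemma}
\begin{proof}
\ref{n1} Give $z$ the value $\lR$ if $x\tle z$ for some $x\in C$ of value $\lR$, the value $\lL$ if $z\tle x$ for some $x\in C$ of value $\lL$, and the value $\lX$ otherwise. By monotonicity on $C$, this is well defined and extends the given map. It is monotone, and the second requirement follows from \ref{L3}.

\ref{n2} In the following definitions relations are evaluated in $F^e$, and unspecified values are $\lX$.
\begin{itemize}
\item For the splitting of $v$, put $a_e(y)=\lR$ if $v^1\leq y$.
\item For the separation of $v<w$, put $a_e(y)=\lR$ if $v\tle y$.
\item For the ordering of $v<w$, put $a_e(y)=\lL$ if $y\tle v$, and $a_e(y)=\lR$ if $w\tle y$.
\end{itemize}
Each of these maps is neutral on $F^e$, so the relations are preserved on all pairs other than the critical one. The critical pair receives the values $(\lX,\lR)$, $(\lR,\lX)$ and $(\lL,\lR)$, respectively, which give it the required relations.
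\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:amalg}]
We process the levels of $A$ and of $B$ in increasing order, one at a time, except that a level of $K$ is processed in $A$ and $B$ jointly. Each step appends a finite block of levels to $D$.

Before a step, let $G$ be the result of the last event appended, and let $A_p$ and $B_q$ be the first unprocessed levels (empty if none is left). We maintain embeddings of level structures $\alpha\colon A_p\to G$ and $\beta\colon B_q\to G$ with the following property: for each node of the first unprocessed level of $K$, its ancestors in $A_p$ and in $B_q$ have the same image. Let $C\subseteq G$ be the set of these images. At the start $G$ is a single node. By symmetry, we may assume that the step processes $A_p$, alone or jointly with $B_q$. Let $e$ be the event of $A_p$.

\smallskip
\emph{Suppose that $e$ is a splitting or a decision.} Append the block given by Lemma~\ref{lem:factor} for the projection $G\times\Sigma\to G$. Embed $A_p^e$ into $G\times\Sigma$ by
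\[
\alpha'(y)=(\alpha(\pi y),a_e(y)).
\]
In a joint step, define $\beta'$ on $B_q^e$ by the same formula. The last sentence of Lemma~\ref{lem:neutral}\ref{n2} shows that $\alpha'$ and $\beta'$ agree on the result of the level of $K$.

If $A_p$ is processed alone, then $e$ is not visible from $K$. The ancestors in $A_{p+1}$ of the next level of $K$ therefore form a structure isomorphic to $C$ under $\alpha\circ\pi$, and $a_e$ induces a neutral map on $C$. Extend it to a neutral map $b$ on $\beta[B_q]$ by Lemma~\ref{lem:neutral}\ref{n1}, and put $\beta'(z)=(\beta(z),b(\beta(z)))$ for $z\in B_q$. In both cases the restrictions of $\alpha'$ and $\beta'$ to the next unprocessed levels have the required property.

Follow the ancestors of $\alpha'[A_p^e]$ through the block. They form a copy of $A_p$ at the start and a copy of $A_p^e$ at the end. Only the critical pair changes its stage, and it does so once. Thus exactly one event of the block affects them, and on their copy of $A_p$ this event acts as $e$. Send the level $A_p$ to this copy. In a joint step, the same level of the block serves for $B_q$, and the two maps agree on the level of $K$. Otherwise no event of the block affects the ancestors of $\beta'[B_q]$.

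\smallskip
\emph{Suppose that $e$ is a leaf at $v$.} Form $G^*$ by adding to $G$ a node $v^*$ immediately after $\alpha(v)$. For $z\in G$ let
\[
z\tle v^*\iff z\prec v^*\iff z\prec\alpha(v),\qquad v^*\tle z\iff v^*\prec z\iff\alpha(v)\prec z.
\]
By \ref{L3}, $G^*$ is a level structure, and sending $v^*$ to $\alpha(v)$ gives a refinement $G^*\to G$. Append the corresponding block, followed by the level $G^*$ with the leaf event at $v^*$. The result is $G$ again.

Send $A_p$ to this last level by $\alpha$, except that $v$ goes to $v^*$. This is an embedding of level structures because $v$ lies in no undecided pair of $A_p$. In a joint step do the same for $B_q$. No other event of the block affects the ancestors of these images. If $A_p$ is processed alone, no event of the block affects the ancestors of $\beta[B_q]$. Continue with the restrictions of $\alpha$ and $\beta$.

\smallskip
When all levels have been processed, we have maps of $A$ and $B$ into $D$ which agree on $K$. They respect levels, events and descent, including the side taken at a splitting. By construction, an event of $D$ which is visible from one of the two images lies on a level of that image. So the images are closed and the maps are embeddings.
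\end{proof}

\section{Moving a node or a level}\label{sec:move}

Let $K$ be a finite partial diary. An \emph{invariant equivalence} for $K$ assigns to every finite partial diary $V$ an equivalence relation on the embeddings $K\to V$, in such a way that whether a pair is related depends only on its type. A closed set $K'\subseteq K$ \emph{supports} it if any two embeddings which agree on $K'$ are related.

\begin{lemma}\label{lem:move}
Let $K$ and $M$ be closed subsets of a partial diary with $K\not\subseteq M$, and put $V=\cl{K\cup M}$. Then there are a closed set $K'\subsetneq K$, a finite partial diary $W$ and embeddings $\alpha,\beta\colon V\to W$ such that
\begin{enumerate}[label=(\alph*)]
\item\label{m1} $\alpha$ and $\beta$ agree on $M$ and differ on $K$, and
\item\label{m2} $K'$ supports every invariant equivalence for $K$ which relates $\alpha|_K$ and $\beta|_K$.
\end{enumerate}
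\end{lemma}
\begin{proof}
Let $V_\ell$ be the highest level of $V$ containing a node of $K\setminus M$. Let $e$ be its event, and let $K_i=K\cap V_\ell$ be the corresponding level of $K$. By the choice of $\ell$,
\begin{equation}\label{eq:above}
\text{every node of $V_{\ell+1}$ has a descendant in $M$.}
\end{equation}
Here $V_{\ell+1}$ is empty if $V_\ell$ is the last level.

\medskip
\noindent\textbf{Case 1: $M$ meets $V_\ell$.}
Choose $u\in K_i\setminus M$. Since $M$ is closed, $u$ is not active and has no descendant in $M$. By \eqref{eq:above} it has no child in $V_{\ell+1}$. Hence $K'=K\setminus\{u\}$ is closed. The level $K_i$ contains $u$ and an active node, so $i>0$.

To form $W$, replace the level $V_\ell$ by two levels. The first is $V_\ell$ with the splitting of $u$. The second is the result of this splitting with the event $e$, which is admissible by Observation~\ref{obs:local}. The later levels are unchanged. Let $\alpha$ and $\beta$ send $V_\ell$ into the second new level, with $\alpha(u)=u^0$ and $\beta(u)=u^1$, and let them be the natural maps elsewhere. The new splitting is visible from neither image, so these are embeddings, and \ref{m1} holds.

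Now let $\varphi_0,\varphi_1$ be any two distinct embeddings of $K$ which agree on $K'$. The nodes $u_t=\varphi_t(u)$ lie on the same level, say with $u_0<u_1$. They have the same ancestor on the level immediately following the common image of $K_{i-1}$. An event which is visible from the union of the two images, but from neither image alone, has as its critical pair an ancestor of $u_0$ and an ancestor of $u_1$. Consequently, the only additional levels of $\cl{\varphi_0[K]\cup\varphi_1[K]}$ lie between the images of $K_{i-1}$ and $K_i$. They are the splitting of these two branches and, if the pair $u_0,u_1$ is decided, one decision on them. The type of $(\varphi_0,\varphi_1)$ is thus determined by whether the pair $u_0,u_1$ is undecided, separated or ordered.

Consider an invariant equivalence which relates $\alpha|_K$ and $\beta|_K$. It then relates $\varphi_0$ and $\varphi_1$ whenever $u_0,u_1$ is undecided. Suppose that the pair is decided. Construct a partial diary from $K$ by inserting, just before the event $e$, two splittings which turn $u$ into three nodes $u_0,u_1,m$, and then the given decision on $u_0,u_1$. Name the three nodes so that
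\[
u_0<m<u_1\ \text{ for an ordering},\qquad m<u_0<u_1\ \text{ for a separation}.
\]
The decision is admissible by Observation~\ref{obs:local}. Indeed, the node $m$ is no obstacle because of its position, and the other nodes are no obstacle because the same decision occurs in $\cl{\varphi_0[K]\cup\varphi_1[K]}$. The event $e$ is admissible afterwards, since each of the three nodes is related to the active nodes as $u$ is.

We obtain three embeddings of $K$ which agree on $K'$ and send $u$ to $u_0$, $m$ and $u_1$. The node $m$ forms an undecided pair with each of the other two, so all three embeddings are related. The first and the last form a pair of the same type as $(\varphi_0,\varphi_1)$. This proves \ref{m2}.

\medskip
\noindent\textbf{Case 2: $M$ does not meet $V_\ell$.}
Then $e$ is not visible from $M$. By \eqref{eq:above}, if $e$ has a critical pair, then one of its nodes is missing from $V_{\ell+1}$. Fix such a node $z$ for the rest of the proof. It also follows that $e$ is not visible from $K$, so $K'=K\setminus K_i$ is closed.

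Let $F$ be $V_\ell$ or $K_i$. We define the \emph{rehearsal} of $e$ on $F$. This is a block of levels which starts with $F$, returns $F$ at its end, and contains a \emph{marked} copy of $F$ on which the event $e$ takes place.
\begin{enumerate}
\item If $e$ is the splitting of $v$, the block is the single level $F$ with the event $e$, and this level is marked. Afterwards discard $z$ and identify the other child with $v$.
\item If $e$ is a decision on $z$ and $z'$, first split $z$ into nodes called $z$ and $z^*$. Place $z^*$ on the side of $z$ facing $z'$ if $e$ is a separation, and on the opposite side if $e$ is an ordering. Then make the decision on $z^*$ and $z'$, and discard $z^*$. The marked copy lies on the level of the decision and has $z^*$ in place of $z$.
\item If $e$ is a leaf at $v$, split $v$ into nodes called $v$ and $v^*$, separate these two, and then make $v^*$ a leaf. The marked copy lies on the last level and has $v^*$ in place of $v$.
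\end{enumerate}
All these events are admissible by Observation~\ref{obs:local}. In (2) the position of $z^*$ ensures that $z$ is no obstacle, and in (3) the separated nodes are consecutive.

Form $W$ by inserting the rehearsal on $V_\ell$ immediately before $V_\ell$. Let $\alpha\colon V\to W$ be the inclusion. The critical pair of each inserted event has a member with no descendant after the block, so $\alpha$ is an embedding.

Let $\beta$ send $V_\ell$ to the marked copy and agree with $\alpha$ elsewhere. Because $z$ (or the leaf $v$) is absent from $V_{\ell+1}$, the nodes of $V_{\ell+1}$ descend from the marked copy exactly as they descend from $V_\ell$ in $V$. In (1) this includes the side taken at the splitting. For the same reason, neither the original event $e$ nor the auxiliary events in (2) and (3) are visible from $\beta[V]$. Hence $\beta$ is an embedding too, and \ref{m1} holds.

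The closure of $\beta[K]\cup\alpha[K]$ is the partial diary obtained from $K$ by inserting the rehearsal on $K_i$ before $K_i$. This describes the type $p$ of the pair $(\beta|_K,\alpha|_K)$.

Now let $\varphi_0,\varphi_1$ be any embeddings of $K$ which agree on $K'$, and put $U=\cl{\varphi_0[K]\cup\varphi_1[K]}$. Let $U_j$ be the level immediately following the common image of $K_{i-1}$, or the first level if $i=0$. For each $w\in K_i$, the nodes $\varphi_0(w)$ and $\varphi_1(w)$ have the same ancestor in $U_j$. This is trivial for $i=0$, and for $i>0$ the ancestor is determined by the image of $K_{i-1}$. These ancestors exhaust $U_j$ and identify it with $K_i$.

Insert the rehearsal on $K_i$ immediately before $U_j$. As above, $U$ embeds into the resulting partial diary. So does $K$, by the map $\chi$ which sends $K_i$ to the marked copy and agrees with $\varphi_0$ and $\varphi_1$ on $K'$. Indeed, the descent is correct by the choice of $z$, and no event between the block and the image of $K_{i+1}$ is visible from $\chi[K]$, because the image of $K'$ is closed.

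Fix $t\in\{0,1\}$. Outside the block, every event visible from $\chi[K]\cup\varphi_t[K]$ is visible from $\varphi_t[K]$. The closure of this union is therefore $K$ with the rehearsal inserted, and $(\chi,\varphi_t)$ has type $p$. An invariant equivalence which relates $\alpha|_K$ and $\beta|_K$ consequently relates $\chi$ to both $\varphi_0$ and $\varphi_1$. This proves \ref{m2}.
\end{proof}

\section{The upper bound}\label{sec:upper}

We now show that the list of canonical forms is complete.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main1}]
Enumerate each set $Z\subseteq\bP$ of size at most $2n$ in the order of the levels of its members. Colour $Z$ by the equivalence relation which $c$ induces on the tuples from $Z$, written in terms of this enumeration. There are finitely many such colours. By Theorem~\ref{thm:finite}\ref{ramsey} there is a copy $\bP'$ on which the truth of $c(\bar x)=c(\bar y)$ depends only on $\Delta(\bar x)$, $\Delta(\bar y)$ and the type of the corresponding pair of embeddings into $S$.

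\smallskip
\emph{Transfer to partial diaries.}
Let $\Delta,\Delta'\in\mathcal D_n$, and let $f\colon\Delta\to V$ and $g\colon\Delta'\to V$ be embeddings into a finite partial diary. Throughout, an embedding remembers its labelled domain. The set $\cl{f[\Delta]\cup g[\Delta']}$ is a diary, so by Theorem~\ref{thm:finite}\ref{persist} the type of $(f,g)$ is realised by tuples from $\bP'$. Write $f\sim g$ if these tuples have the same colour. This depends only on the type. The relation is reflexive and symmetric. It is also transitive, because the closure of three images is again a diary and hence occurs in $\bP'$.

For each $\Delta\in\mathcal D_n$ we have in particular an invariant equivalence for $\Delta$, which is supported by $\Delta$ itself. Let $K_\Delta$ be an inclusion-minimal closed set supporting it.

\smallskip
\emph{Descent to the supports.}
Let $\varphi\colon K_\Delta\to V$ and $\psi\colon K_{\Delta'}\to V$ be embeddings. By two applications of Proposition~\ref{prop:amalg}, we can embed $V$ into a finite partial diary in which they extend to embeddings $f$ of $\Delta$ and $g$ of $\Delta'$. Put $\varphi\sim\psi$ if $f\sim g$.

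This does not depend on the choices. Given two choices $(f_1,g_1)$ and $(f_2,g_2)$, amalgamate their ambient partial diaries over $V$. In the amalgam we have $f_1\sim f_2$ and $g_1\sim g_2$, by the choice of $K_\Delta$ and $K_{\Delta'}$. It follows that the truth of $\varphi\sim\psi$ does not change when $V$ is enlarged, so it depends only on $\Delta$, $\Delta'$ and the type of $(\varphi,\psi)$. Extending three embeddings at once shows that $\sim$ is again an equivalence relation.

\smallskip
\emph{Equivalent embeddings have equal images.}
Suppose that $\varphi\sim\psi$ and that $K=\varphi[K_\Delta]$ is not contained in $M=\psi[K_{\Delta'}]$. Take $K'$, $\alpha$ and $\beta$ from Lemma~\ref{lem:move}. Then
\[
\alpha\circ\varphi\;\sim\;\alpha\circ\psi\;=\;\beta\circ\psi\;\sim\;\beta\circ\varphi .
\]
By Lemma~\ref{lem:move}\ref{m2}, any two embeddings of $K_\Delta$ which agree on $\varphi^{-1}[K']$ are equivalent. The same is then true of embeddings of $\Delta$, contrary to the minimality of $K_\Delta$. By symmetry we conclude that $\varphi\sim\psi$ implies $\varphi[K_\Delta]=\psi[K_{\Delta'}]$.

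\smallskip
\emph{Conclusion.}
Put $\Delta\approx\Delta'$ if some embeddings of $K_\Delta$ and $K_{\Delta'}$ are equivalent. In that case they have the same image, so $K_\Delta\cong K_{\Delta'}$. Since isomorphisms are unique, all pairs of embeddings of $K_\Delta$ and $K_{\Delta'}$ with equal images have the same type. Therefore
\[
\varphi\sim\psi\iff\Delta\approx\Delta'\ \text{ and }\ \varphi[K_\Delta]=\psi[K_{\Delta'}].
\]
Applying this to three embeddings with a common image shows that $\approx$ is transitive. We have obtained a canonical form, and for tuples from $\bP'$ the last display says that $c(\bar x)=c(\bar y)$ is equivalent to \eqref{eq:canon}.
\end{proof}

\section{The lower bound}\label{sec:lower}

It remains to see that no canonical form can be omitted.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main2}]
Fix a copy $\bP'$ of $\bP$ and two distinct canonical forms.

Suppose first that they assign different closed sets $K$ and $L$ to some $\Delta\in\mathcal D_n$, say with $K\not\subseteq L$. By Lemma~\ref{lem:move}\ref{m1}, there are two embeddings of $\cl{K\cup L}$ which agree on $L$ and differ on $K$. By Proposition~\ref{prop:amalg} they extend, in a larger partial diary, to embeddings $f$ and $g$ of $\Delta$. As isomorphisms are unique, $f[K]\neq g[K]$. The diary $\cl{f[\Delta]\cup g[\Delta]}$ occurs in $\bP'$ by Theorem~\ref{thm:finite}\ref{persist}. This gives tuples $\bar x,\bar y$ from $\bP'$ with labelled diary $\Delta$ such that $\bar x{:}L=\bar y{:}L$ and $\bar x{:}K\neq\bar y{:}K$. They are equivalent in exactly one of the two forms.

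Suppose now that both forms have the same sets $K_\Delta$. Then there are $\Delta$ and $\Delta'$ with $\Delta\approx\Delta'$ in exactly one of them. In particular $K_\Delta\cong K_{\Delta'}$. Amalgamate $\Delta$ and $\Delta'$ over this common part, and realise the closure of the two images in $\bP'$. The two resulting tuples are again equivalent in exactly one of the forms.
\end{proof}

\section{Concluding remarks}

\subsection{Comparison to big Ramsey degrees}
Suppose that the colouring in Theorem~\ref{thm:main} takes finitely many values. By Theorem~\ref{thm:finite}\ref{ramsey} it depends only on the labelled diary on some copy inside $\bP'$. Theorem~\ref{thm:main}\ref{main2} then shows that all the sets $K_\Delta$ are empty. Thus the isomorphism type of the diary accounts for the finite invariants of a tuple, and the position of its closed subsets inside $S$ accounts for all the remaining ones. In particular, the levels on which a pair is separated or ordered are invariants in their own right, just like its vertices and its meet.

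\subsection{Other structures}
Our argument uses the exact description of the big Ramsey degrees of $\bP$ as an input. It does not settle the central open problem of the area, namely whether all finitely bounded strong amalgamation classes in finite binary languages have finite big Ramsey degrees \cite[Problem~6.1]{Dob}. The corresponding problem for Ramsey expansions of binary homogeneous structures is posed in \cite[Question~1]{BHK}.

Beyond that input, the proof uses amalgamation, the locality of events, and the possibility of splitting a node so that an event affects only one of the two parts. It would be interesting to know how widely these properties hold. It is also natural to ask for an infinite-dimensional version.

\begin{question}
Is there an analogue of Theorem~\ref{thm:main} for Borel functions on the space of copies of the whole diary $S$, with closed sets which may depend continuously on the copy?
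\end{question}

\begin{thebibliography}{99}
\bibitem{poset} M.~Balko, D.~Chodounsk\'y, N.~Dobrinen, J.~Hubi\v cka, M.~Kone\v cn\'y, L.~Vena and A.~Zucker, \emph{Characterisation of the big Ramsey degrees of the generic partial order}, arXiv:2303.10088.
\bibitem{BHK} M.~Bodirsky, J.~Hubi\v cka and M.~Kone\v cn\'y, \emph{A counterexample to the Ramsey expansion conjecture}, arXiv:2612.28215.
\bibitem{Bar} K.~Dasilva Barbosa, \emph{Box Ramsey and canonical colourings}, arXiv:2306.07827.
\bibitem{Dob} N.~Dobrinen, \emph{Ramsey theory of homogeneous structures: current trends and open problems}, arXiv:2110.00655.
\bibitem{ER} P.~Erd\H os and R.~Rado, \emph{A combinatorial theorem}, J. London Math. Soc. \textbf{25} (1950), 249--255.
\bibitem{Hub} J.~Hubi\v cka, \emph{Big Ramsey degrees using parameter spaces}, arXiv:2009.00967.
\bibitem{HKS} J.~Hubi\v cka, M.~Kone\v cn\'y and J.~Smol\'ik, \emph{Milliken's theorem for trees with boring extensions}, arXiv:2612.47519.
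\bibitem{LSV} C.~Laflamme, N.~Sauer and V.~Vuksanovi\'c, \emph{Canonical partitions of universal structures}, Combinatorica \textbf{26} (2006), 183--205.
\bibitem{Mas} D.~Ma\v sulovi\'c, \emph{Canonizing structural Ramsey theorems}, Electron. J. Combin. \textbf{26} (2019).
\bibitem{PSV} H.~J.~Pr\"omel, S.~G.~Simpson and B.~Voigt, \emph{A dual form of Erd\H os--Rado's canonization theorem}, J. Combin. Theory Ser. A \textbf{42} (1986), 159--178.
\bibitem{SW} R.~Sullivan and J.~Winkel, \emph{Structured sunflowers and canonical Ramsey properties}, arXiv:2602.04610.
\bibitem{Vlitas} D.~Vlitas, \emph{A canonical partition theorem for uniform families of finite strong subtrees}, Discrete Math. \textbf{335} (2014).
\bibitem{Vuk} V.~Vuksanovi\'c, \emph{Canonical equivalence relations on $\mathbb Q^n$}, Order \textbf{20} (2003), 373--400.
\end{thebibliography}
\end{document}
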